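# Poisson summation with monotone weights: necessary and sufficient conditions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahane and Lemarié-Rieusset, and Saucedo and Tikhonov, determined when the conditions $|x|^\alpha f\in L^p(\mathbb R)$ and $|\xi|^\beta\hat f\in L^q(\mathbb R)$ imply the Poisson summation formula. We solve this problem on $\mathbb R^d$ for all $1\le p,q\le\infty$ and for general radial nondecreasing weights, one of which is non-quasianalytic. We characterize the validity of the formula, the equiconvergence of its two sides, their equality when both converge, and absolute convergence. For power weights we also find the exact range in which the formula holds with spherical partial sums.

## 1. Introduction and results

Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int_{\mathbb R^d}f(x)e(-x\cdot\xi)\,dx$. Let $1\le p,q\le\infty$. Let $u,v:[0,\infty)\to[1,\infty)$ be nondecreasing, and regard them also as radial functions on $\mathbb R^d$. We assume:

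- **(H1)** $1/u\in L^{p'}(\mathbb R^d)$ and $1/v\in L^{q'}(\mathbb R^d)$.
- **(H2)** $\int_1^\infty t^{-2}\log w(t)\,dt<\infty$ for at least one $w\in\{u,v\}$.

No doubling or regularity is assumed. Let $X$ be the Banach space of continuous integrable functions with
$$\|f\|_X=\|uf\|_p+\|v\hat f\|_q<\infty .$$
By (H1), $\|f\|_1+\|\hat f\|_1\lesssim\|f\|_X$, so point evaluations of $f$ and $\hat f$ are continuous on $X$. Put
$$Q_R=\mathbb Z^d\cap[-R,R]^d,\qquad P_Rf=\sum_{k\in Q_R}f(k).$$
We consider three successively weaker statements about $\lim_{R\to\infty}P_Rf$ and $\lim_{R\to\infty}P_R\hat f$.

- **(P)** For every $f\in X$, both limits exist and are equal.
- **(E)** For every $f\in X$, if one limit exists, then so does the other, and they are equal.
- **(C)** For every $f\in X$, if both limits exist, then they are equal.

### Previous results

Katznelson [K] showed that (C) fails when $u=v=1$ and $p=q=1$. For power weights $u=(1+t)^\alpha$, $v=(1+t)^\beta$, suppose that
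$$\alpha_0:=\alpha-d/p'>0,\qquad \beta_0:=\beta-d/q'>0 .$$

For $d=1$, Kahane and Lemarié-Rieusset [KL] proved that (P) holds if $\alpha_0\beta_0>1/(pq)$, and that (C) fails if $\alpha_0\beta_0<1/(pq)$. Saucedo and Tikhonov [ST, Theorem 2.1] settled the case of equality: there (E) holds, and (P) holds exactly when $p=q=1$. These two papers also characterize absolute convergence for power weights on $\mathbb R$.

For general weights on $\mathbb R$, [ST, Theorem 5.2] gives a sufficient condition for (P). It requires density of the Schwartz class and two auxiliary sequences satisfying four inequalities.

In dimension $d$, Gröchenig [G] (see also [GG]) obtained (P), with absolute convergence, for power weights satisfying
$$\alpha_0\beta_0>d^2\max(1/p,1/2)\max(1/q,1/2).$$

### New results

For integers $j,l\ge0$ define
$$\mu_j=\frac{2^{jd/p'}}{u(2^j)},\quad \nu_l=\frac{2^{ld/q'}}{v(2^l)},\quad U_j=\|(\mu_i)_{i\ge j}\|_{\ell^{p'}},\quad V_l=\|(\nu_i)_{i\ge l}\|_{\ell^{q'}} .$$
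By monotonicity, (H1) means that $\mu\in\ell^{p'}$ and $\nu\in\ell^{q'}$. Set
$$a_{jl}=\mu_j2^{ld/p},\quad b_{jl}=\nu_l2^{jd/q},\quad A_{jl}=U_j2^{ld/p},\quad B_{jl}=V_l2^{jd/q}.$$
We say that the pair $(a,b)$ *splits* if $\mathbb N_0^2=\Omega_1\cup\Omega_2$ with $a\in\ell^{p'}(\Omega_1)$ and $b\in\ell^{q'}(\Omega_2)$.

**Theorem 1.** *Let $1\le p,q<\infty$.*

**(a)** *(P) holds if and only if $(a,b)$ splits. Otherwise $P_Rf$ is unbounded for some $f\in X$.*

**(b)** *(E) holds if and only if $\sup_{j,l}\min(A_{jl},B_{jl})<\infty$. Otherwise some $f\in X$ vanishes on $\mathbb Z^d$ while $P_R\hat f$ diverges.*

**(c)** *(C) fails if and only if there are strictly increasing sequences $(j_n)$, $(l_n)$ with*
$$\sum_n\big(A_{j_{n+1},l_n}^{-p}+B_{j_n,l_n}^{-q}\big)<\infty. \tag{1}$$
*In that case some $f\in X$ satisfies $f(k)=\delta_{k0}$ and $\hat f(k)=0$ for all $k\in\mathbb Z^d$.*

For $1<p,q<\infty$, splitting means $\sum_{j,l}\min(a_{jl}^{p'},b_{jl}^{q'})<\infty$. By monotonicity and (H1), this is the integral test
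$$\iint\min\left\{\frac{(1+|\xi|)^{d(p'-2)}}{u(x)^{p'}},\ \frac{(1+|x|)^{d(q'-2)}}{v(\xi)^{q'}}\right\}dx\,d\xi<\infty .$$
In particular, for $p=q=2$ the Poisson formula holds on $X$ if and only if
$$\iint_{\mathbb R^{2d}}\frac{dx\,d\xi}{u(x)^2+v(\xi)^2}<\infty .$$

If $p=\infty$, then $\sum|f(k)|\lesssim\sum 1/u(k)<\infty$ for each $f\in X$, and similarly for $\hat f$ if $q=\infty$. When $p=q=\infty$, (P) is the classical Poisson formula. Up to the symmetry $f\leftrightarrow\hat f$, the next two theorems cover absolute convergence and the remaining exponents.

**Theorem 2.** *Let $p<\infty$, $q\le\infty$, and $b^*_{jl}=\nu_l2^{jd/\min(q,2)}$. Then $\sum_k|f(k)|<\infty$ for all $f\in X$ if and only if $(a,b^*)$ splits.*

**Theorem 3.** *Let $p<\infty=q$. Then (C) holds. Each of (P) and (E) is equivalent to $W(K)\to0$ as $K\to\infty$, where, for $K\ge 2$,*
$$W(K)=\sup_j\sum_{l:\,a_{jl}>K}\nu_l\,m_{jl}^d,\qquad m_{jl}=\min\{j,\ p'\log_2a_{jl}\}.$$

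The following corollary contains the main theorem of [ST] as the case $d=1$, $\alpha_1=\beta_1=0$. It shows that the critical line carries three thresholds.

**Corollary 4.** *Let $u\approx(1+t)^\alpha\log^{\alpha_1}(2+t)$ and $v\approx(1+t)^\beta\log^{\beta_1}(2+t)$, with $\alpha_0,\beta_0>0$ and $\alpha_1,\beta_1\in\mathbb R$. If $\alpha_0\beta_0>d^2/(pq)$, then (P) holds. If $\alpha_0\beta_0<d^2/(pq)$, then (C) fails. In the case of equality, put*
$$\theta=\frac{\beta_0}{\beta_0+d/p},\qquad \eta=\theta\alpha_1+(1-\theta)\beta_1,\qquad \frac1r=\frac\theta p+\frac{1-\theta}q .$$
*Then:*

- *(P) holds if and only if $\eta>1/r'$, or $r=1$ and $\eta=0$;*
- *(E) holds if and only if $\eta\ge0$;*
- *(C) holds if and only if $\eta\ge-1/r$.*

For $d\ge2$ the shape of the partial sums matters.

**Theorem 5.** *Let $d\ge2$, $1\le p,q\le\infty$, $u=(1+t)^\alpha$, $v=(1+t)^\beta$, and $\alpha_0,\beta_0>0$. The spherical sums $\sum_{|k|\le R}f(k)$ converge for every $f\in X$ if and only if (P) holds and*
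$$\Big(\alpha-\frac{d-1}{p'}\Big)\Big(\beta-\frac d{q'}\Big)\ge\frac{d(d-1)}{2p}. \tag{2}$$
*Their limit is then $\lim P_Rf$.*

Thus the formula with spherical sums on both sides holds exactly when (P), (2), and (2) with $(\alpha,p)$ and $(\beta,q)$ interchanged all hold. For $p<\infty$, condition (2) is an additional restriction precisely when $q>2d/(d-1)$.

**Method.** We realize $f(k)$ and $\hat f(m)$ as the row and column sums of one matrix of Gabor coefficients, so that the Poisson formula becomes an interchange of summation. Estimating one part of the Dirac comb through $f$ and the rest through $\hat f$ is as in [ST]. Gabor expansions and flat polynomials were used for counterexamples in [G], and Rudin–Shapiro polynomials in [KL]. Condition (1) is modelled on the finite-energy flow criterion for transience of networks [L].

Implicit constants may depend on $d,p,q,u,v$, and on $f$ when $f$ is fixed.

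## 2. Reduction to a double series

Write $\langle z\rangle=1+|z|$. For $g\in\ell^1(\mathbb Z^d)$ put $\hat g(x)=\sum_k g(k)e(-k\cdot x)$. Norms of such functions $\hat g$ are taken on $\mathbb T^d=[-\frac12,\frac12]^d$. The usual Dirichlet kernel estimate gives
$$\|\hat 1_{Q_R}\|_{p'}\lesssim R^{d/p}\qquad(R\ge1,\ 1\le p<\infty). \tag{3}$$

**Lemma 6.** *There is a real even Schwartz function $\phi$ with $\phi(k)=\hat\phi(k)=\delta_{k0}$ on $\mathbb Z^d$ such that*
$$u(x)|\phi(x-k)|\lesssim \frac{u(2k)}{\langle x-k\rangle^{d+1}},\qquad u(k/2)|\phi(x-k)|\lesssim \frac{u(x)}{\langle x-k\rangle^{d+1}}, \tag{4}$$
*and such that (4) also holds with $(v,\hat\phi)$ in place of $(u,\phi)$.*

*Proof.* By symmetry we may assume that $v$ satisfies (H2). We use the classical infinite convolution construction [I]. Put $w(t)=v(2\sqrt d\,t)\exp\sqrt t$ and $t_n=\inf\{t\ge1:\log w(t)\ge n\}$ for $n\ge1$. Then
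$$\sum_n 1/t_n\le\int_1^\infty t^{-2}\log w(t)\,dt<\infty.$$
Choose $n_0$ with $\sum_{n\ge n_0}1/t_n<1/2$. Let $\rho$ be the convolution of the uniform probability measures on $[-1/t_n,1/t_n]$, $n\ge n_0$. Each factor of $\hat\rho(t)$ with $t_n\le|t|$ has modulus at most $1/(2\pi)$. Hence $|\hat\rho(t)|\lesssim1/w(|t|)$.

Let $\phi(x)=\prod_i(1_{[-1/2,1/2]}*\rho)(x_i)$. This function is smooth, is supported in $(-1,1)^d$, and has the required values on $\mathbb Z^d$, as does $\hat\phi$. Moreover,
$$u(2z)|\phi(z)|+v(2z)|\hat\phi(z)|\lesssim\langle z\rangle^{-d-1}.$$
By monotonicity, $u(x)\le\max\{u(2k),u(2(x-k))\}$ and $u(k/2)\le\max\{u(x),u(x-k)\}$, and likewise for $v$. Since $u,v\ge1$, (4) follows. ∎

The Poisson formula for Schwartz functions gives $\sum_k\phi(x-k)=\sum_k\hat\phi(x-k)=1$.

### From functions to matrices

For $f\in X$ and $k,m\in\mathbb Z^d$, let
$$c(k,m)=\int f(x)\phi(x-k)e(-m\cdot x)\,dx=\int\hat f(\xi)\hat\phi(\xi-m)e(k\cdot\xi)\,d\xi .$$
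Since $f,\hat f\in L^1$, every row and column is absolutely summable, and
$$\sum_mc(k,m)=f(k),\qquad\sum_kc(k,m)=\hat f(m).$$
Put
$$s(k)=\sum_{n\in\mathbb Z^d}\|f\,\phi(\cdot-k)\|_{L^p(n+[0,1]^d)},\qquad t(m)=\sum_{n\in\mathbb Z^d}\|\hat f\,\hat\phi(\cdot-m)\|_{L^q(n+[0,1]^d)}.$$
By (4) and Young's inequality, $u(k/2)s(k)\in\ell^p$ and $v(m/2)t(m)\in\ell^q$.

For bounded sequences $g,h$, at least one of them finitely supported, set
$$\Lambda(g,h)=\sum_{k,m}g(k)h(m)c(k,m).$$
Thus $\Lambda(g,1)=\sum g(k)f(k)$ and $\Lambda(1,h)=\sum h(m)\hat f(m)$. Hölder's inequality on each unit cube gives
$$|\Lambda(g,h)|\le\|\hat h\|_{p'}\sum_k|g(k)|s(k),\qquad |\Lambda(g,h)|\le\|\hat g\|_{q'}\sum_m|h(m)|t(m), \tag{5}$$
for finitely supported $h$ and finitely supported $g$, respectively.

Let $D_0=Q_4$ and $D_j=Q_{2^{j+2}}\setminus Q_{2^{j+1}}$ for $j\ge1$. Define
$$x_j=\|u(k/2)s(k)\|_{\ell^p(D_j)},\qquad y_l=\|v(m/2)t(m)\|_{\ell^q(D_l)}.$$
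Then
$$(x_j)\in\ell^p,\qquad (y_l)\in\ell^q,\qquad\sum_{D_j}s\lesssim\mu_jx_j,\qquad\sum_{D_l}t\lesssim\nu_ly_l. \tag{6}$$
In particular $s,t\in\ell^1$.

### From matrices to functions

For any finitely supported matrix $c$, let
$$Tc(x)=\sum_{k,m}c(k,m)\phi(x-k)e(m\cdot x).$$
Then $\widehat{Tc}(\xi)=\sum c(k,m)\hat\phi(\xi-m)e(-k\cdot\xi)$, and therefore
$$Tc(k)=\sum_mc(k,m),\qquad\widehat{Tc}(m)=\sum_kc(k,m).$$
By (4),
$$u(x)|Tc(x)|\lesssim\sum_k\langle x-k\rangle^{-d-1}u(2k)\,\big|\widehat{c(k,\cdot)}(-x)\big|.$$
Jensen's inequality and periodicity give the first of the following bounds, and the second is symmetric:
$$\|u\,Tc\|_p\lesssim\Big\|u(2k)\big\|\widehat{c(k,\cdot)}\big\|_p\Big\|_{\ell^p_k},\qquad \|v\,\widehat{Tc}\|_q\lesssim\Big\|v(2m)\big\|\widehat{c(\cdot,m)}\big\|_q\Big\|_{\ell^q_m}. \tag{7}$$

Fix a nonzero smooth $\psi\ge0$ supported in the ball of radius $1/16$ about $(3/8,0,\dots,0)$. For $j\ge j_*$, where $j_*$ is a large constant, define the probability vector
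$$\gamma_j(k)=\psi(2^{-j}k)\Big/\sum_n\psi(2^{-j}n).$$
It is supported in $G_j=\{k:\ 2^{j-2}<|k|_\infty\le|k|\le2^{j-1}\}$, and these sets are disjoint. We have $\gamma_j\lesssim2^{-jd}$ and, by smoothness, $|\hat\gamma_j(x)|\lesssim\langle2^jx\rangle^{-d-1}$ on $\mathbb T^d$.

For $p<\infty$ and any finitely supported $(z_l)$, it follows that
$$\Big\|\sum_lz_l\hat\gamma_l\Big\|_p^p\lesssim\sum_l|z_l|^p2^{-ld}. \tag{8}$$
Indeed, the $L^p$ norm of the sum on $\{2^{-n-1}<|x|_\infty\le2^{-n}\}$ is at most a constant times
$$\sum_l|z_l|2^{-ld/p}\cdot2^{(l-n)d/p}(1+2^{l-n})^{-d-1}.$$
This is a convolution with an $\ell^1(\mathbb Z)$ kernel, so Young's inequality gives (8).

Write $(g\otimes h)(k,m)=g(k)h(m)$. For an array $z=(z_{jl})_{j,l\ge j_*}$ put
$$\|z\|_Z=\|z/a\|_{\ell^p}+\|z/b\|_{\ell^q}.$$

**Lemma 7.** *Let $p,q<\infty$ and $\|z\|_Z<\infty$. There is $f_z\in X$ with $\|f_z\|_X\lesssim\|z\|_Z$ and*
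$$f_z(k)=\sum_j\gamma_j(k)\sum_lz_{jl},\qquad\hat f_z(m)=\sum_l\gamma_l(m)\sum_jz_{jl}\qquad(k,m\in\mathbb Z^d).$$

*Proof.* For finitely supported $z$, take $f_z=T(\sum z_{jl}\gamma_j\otimes\gamma_l)$. By (7) and (8),
$$\|uf_z\|_p^p\lesssim\sum_ju(2^j)^p2^{-jd(p-1)}\sum_l|z_{jl}|^p2^{-ld}=\|z/a\|_{\ell^p}^p .$$
The bound for $\hat f_z$ is symmetric. The general case follows by density. Row and column sums are continuous in $\|\cdot\|_Z$, because $(b_{jl})_l\in\ell^{q'}$ and $(a_{jl})_j\in\ell^{p'}$. ∎

## 3. Proofs of Theorem 1(a) and Theorem 2

The sequence $a_{jl}$ is an increasing geometric progression in $l$. Its sum and its supremum over any set of indices $l$ are therefore comparable. The same holds in the index $j$ for $b^*_{jl}$, and for $b_{jl}$ when $q<\infty$.

**Sufficiency.** Suppose that $p,q<\infty$ and $(a,b)$ splits. By the preceding remark, the row sums of $a1_{\Omega_1}$ lie in $\ell^{p'}$ and the column sums of $b1_{\Omega_2}$ lie in $\ell^{q'}$. Hence, for $f\in X$,
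$$\sum_{j,l}\min(a_{jl}x_j,b_{jl}y_l)<\infty. \tag{9}$$
The set $D_j\cap Q_R$ is empty, a cube, or a difference of nested cubes, with sides $O(2^j)$. So (3), (5) and (6) give, uniformly in $R$,
$$|\Lambda(1_{D_j\cap Q_R},1_{D_l})|\lesssim\min(a_{jl}x_j,b_{jl}y_l).$$
By dominated convergence,
$$P_Rf=\sum_{j,l}\Lambda(1_{D_j\cap Q_R},1_{D_l})\longrightarrow\sum_{j,l}\Lambda(1_{D_j},1_{D_l}).$$
Symmetrically, $P_R\hat f$ tends to the same absolutely convergent sum. This proves (P).

For Theorem 2, choose $g_j$ supported and unimodular on $D_j$, with $g_jf=|f|$ there. The Hausdorff–Young inequality for $q\le2$, and Parseval's identity for $q>2$, give $\|\hat g_j\|_{q'}\lesssim2^{jd/\min(q,2)}$. Hence
$$\sum_k|f(k)|=\sum_j\sum_l\Lambda(g_j,1_{D_l})\lesssim\sum_{j,l}\min(a_{jl}x_j,b^*_{jl}y_l).$$
If $(a,b^*)$ splits, this is finite, as in (9).

**Necessity.** Let $p,q<\infty$, and suppose that $\sup_n|P_{2^n}f|<\infty$ for every $f\in X$. The uniform boundedness principle and Lemma 7 give
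$$\Big|\sum_{j,l}z_{jl}\Big|\lesssim\|z/a\|_{\ell^p}+\|z/b\|_{\ell^q} \tag{10}$$
for finitely supported $z$. Apply the Hahn–Banach theorem to the subspace of pairs $(z/a,z/b)$. We obtain $\xi\in\ell^{p'}$ and $\zeta\in\ell^{q'}$ with
$$1=\xi_{jl}/a_{jl}+\zeta_{jl}/b_{jl}\qquad(j,l\ge j_*).$$
Put $(j,l)$ in $\Omega_1$ if $a_{jl}\le2|\xi_{jl}|$. Otherwise $b_{jl}\le2|\zeta_{jl}|$, and we put it in $\Omega_2$. Add the finitely many rows $j<j_*$ to $\Omega_2$ and the columns $l<j_*$ to $\Omega_1$. This is a splitting.

This proves necessity in Theorem 1(a), and in Theorem 2 when $q\le2$.

Now let $2<q\le\infty$. For $N$ a power of two, the Rudin–Shapiro polynomial with $N$ coefficients $\pm1$ has supremum at most $\sqrt{2N}$ [R]. Tensor products give sequences $\gamma_j^*$, each supported on a cube in $G_j$, with
$$\|\gamma_j^*\|_{\ell^1}=1,\qquad|\gamma_j^*|\lesssim2^{-jd},\qquad\|\hat\gamma_j^*\|_\infty\lesssim2^{-jd/2}.$$
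If $\sum|f(k)|<\infty$ for all $f\in X$, the closed graph theorem gives $\sum|f(k)|\lesssim\|f\|_X$. Apply this to $T(\sum z_{jl}\gamma_j^*\otimes\gamma_l)$. Using (7), with (8) in the first bound and the triangle inequality in the second, we get
$$\Big|\sum_{j,l} z_{jl}\Big|\lesssim\|z/a\|_{\ell^p}+\Big\|\sum_j|z_{jl}|/b^*_{jl}\Big\|_{\ell^q_l}.$$
The Hahn–Banach theorem, applied in the space of pairs of finitely supported arrays, yields $1=\xi/a+\zeta/b^*$ with $\xi\in\ell^{p'}$ and $(\sup_j|\zeta_{jl}|)_l\in\ell^{q'}$. Define $\Omega_1,\Omega_2$ as before. The opening remark of this section shows that $b^*\in\ell^{q'}(\Omega_2)$. ∎

## 4. Proofs of Theorem 1(b) and 1(c)

Here $p,q<\infty$. For $f\in X$, put
$$\sigma_j=\sum_{i\ge j}\mu_ix_i,\qquad\tau_l=\sum_{i\ge l}\nu_iy_i.$$
By Hölder's inequality, $\sigma_j=o(U_j)$ and $\tau_l=o(V_l)$. We have
$$P_Rf-P_S\hat f=\Lambda(1_{Q_R},1-1_{Q_S})-\Lambda(1-1_{Q_R},1_{Q_S}).$$
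So, for $2^{j+1}\le R\le2^{j+2}$ and $2^{l+1}\le S\le2^{l+2}$, (3), (5) and (6) give
$$|P_Rf-P_S\hat f|\lesssim2^{ld/p}\sigma_j+2^{jd/q}\tau_l. \tag{11}$$

For the counterexamples we use finitely supported probability vectors $\lambda^j$ on $\{i\ge j\}$ and $\omega^l$ on $\{i\ge l\}$ such that
$$\|\lambda^j/\mu\|_{\ell^p}\le2/U_j,\qquad\|\omega^l/\nu\|_{\ell^q}\le2/V_l. \tag{12}$$
They exist by the converse of Hölder's inequality.

### Part (b): sufficiency

Suppose that $\min(A_{jl},B_{jl})\le K$ for all $j,l$. Then $V_l\to0$. Otherwise some large fixed $j$ would have $B_{jl}>K$ for all $l$, although $A_{jl}\to\infty$ as $l\to\infty$.

Let $j(l)$ be the least $j$ with $B_{jl}>K$. Then $j(l)\to\infty$, and for large $l$,
$$A_{j(l),l}\le K,\qquad B_{j(l),l}\le2^dK.$$
For $2^{l+1}\le S<2^{l+2}$ set $R(S)=2^{j(l)+1}$. Then $R(S)\to\infty$, and (11) gives $P_{R(S)}f-P_S\hat f\to0$. Thus, if $P_Rf$ converges, $P_S\hat f$ converges to the same limit. The other direction is symmetric.

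### Part (b): necessity

Fix $j,l>j_*$. Cut $\omega^l$ at a median $m$, and write $2\omega^l=\omega'+\omega''$, where $\omega'$ and $\omega''$ are probability vectors supported in $[l,m]$ and $[m,\infty)$. Put $\tilde\omega_i=\omega'_{i+1}$ and
$$z^{j,l}=\lambda^j\otimes(\tilde\omega-\omega'').$$
Monotonicity of $v$ gives $\nu_{i+1}\le2^d\nu_i$. So by (12),
$$\|z^{j,l}\|_Z\lesssim A_{jl}^{-1}+B_{jl}^{-1}.$$
All row sums of $z^{j,l}$ vanish. The total of the columns with index at most $i$ equals $1$ for $i=m-1$. It equals $0$ for $i<l-1$ and for all large $i$.

If $\min(A,B)$ is unbounded, choose $(j_n,l_n)$ at which it exceeds $2^n$. Both indices tend to infinity, because $U$ and $V$ are bounded. After passing to a subsequence, the arrays $z^{j_n,l_n}$ occupy disjoint intervals of columns.

Let $z$ be their sum. By Lemma 7, $f_z\in X$ vanishes on $\mathbb Z^d$, while $P_{2^i}\hat f_z$ takes each of the values $0$ and $1$ infinitely often.

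### Part (c): construction of the counterexample

Let $(j_n)$, $(l_n)$ be any strictly increasing sequences with terms at least $j_*$, and let $z=\sum_n\lambda^{j_n}\otimes\omega^{l_n}$. Then
$$2^{-ld/p}z_{jl}\le\sum_{n:\,l_n\le l}2^{-(l-l_n)d/p}\cdot2^{-l_nd/p}\lambda_j^{j_n}.$$
The $l_n$ are distinct, so Young's inequality gives
$$\sum_l2^{-ld}z_{jl}^p\lesssim\sum_n2^{-l_nd}(\lambda_j^{j_n})^p.$$
Multiply by $\mu_j^{-p}$, sum over $j$, and use (12). Together with the symmetric argument, this gives
$$\|z/a\|_{\ell^p}^p\lesssim\sum_nA_{j_n,l_n}^{-p},\qquad\|z/b\|_{\ell^q}^q\lesssim\sum_nB_{j_n,l_n}^{-q}. \tag{13}$$

Now assume (1), and discard initial terms so that $j_0,l_0\ge j_*$. In the index $j$, $A_{jl}$ is nonincreasing and $B_{jl}$ is increasing. Hence the sums in (13) are finite both for the pairs $(j_n,l_n)$ and for the pairs $(j_{n+1},l_n)$. It follows that
$$z=\sum_{n\ge0}(\lambda^{j_n}-\lambda^{j_{n+1}})\otimes\omega^{l_n}$$
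satisfies $\|z\|_Z<\infty$.

Each row and each column meets only finitely many terms of this series. The column sums vanish, and the row sums telescope to $\lambda^{j_0}$. So $\hat f_z$ vanishes on $\mathbb Z^d$, and $g=f_z|_{\mathbb Z^d}$ is a finitely supported probability vector. The function
$$f=f_z+T\big((\delta_0-g)\otimes\delta_0\big)$$
satisfies $f(k)=\delta_{k0}$ and $\hat f(k)=0$ on $\mathbb Z^d$.

### Part (c): a counterexample forces (1)

Suppose that $P_Rf$ and $P_R\hat f$ have different limits. Enlarge the sequences in (6) so that all $x_j,y_l$ are positive. By (11), there are $\delta>0$ and $n_*$ such that
$$2^{ld/p}\sigma_j+2^{jd/q}\tau_l\ge2\delta\qquad(j,l\ge n_*). \tag{14}$$
Put $\varepsilon=2^{-d-1}\delta$, and choose $j_0\ge n_*$ with $2^{j_0d/q}\tau_{n_*}\ge\varepsilon$. Define recursively
$$l_n=\max\{l:2^{j_nd/q}\tau_l\ge\varepsilon\},\qquad j_{n+1}=\max\{j:2^{l_nd/p}\sigma_j\ge\varepsilon\}.$$
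These sets are finite, since $\sigma_j,\tau_l\to0$, and $l_0\ge n_*$. The following argument shows inductively that they are nonempty.

By maximality, $2^{(j_n+1)d/q}\tau_{l_n+1}<\delta$. Applying (14) at $(j_n+1,l_n+1)$ gives $2^{l_nd/p}\sigma_{j_n+1}>2\varepsilon$. Therefore
$$j_{n+1}>j_n,\qquad\sigma_{j_{n+1}+1}<\tfrac12\sigma_{j_n}.$$
In the same way, (14) at $(j_{n+1}+1,l_n+1)$ gives $2^{j_{n+1}d/q}\tau_{l_n+1}>2\varepsilon$. Therefore
$$l_{n+1}>l_n,\qquad\tau_{l_{n+1}+1}<\tfrac12\tau_{l_n}.$$

Consequently,
$$\sigma_{j_n}\le2\sum_{i=j_n}^{j_{n+1}}\mu_ix_i\le2U_{j_n}\Big(\sum_{i=j_n}^{j_{n+1}}x_i^p\Big)^{1/p},$$
and likewise for $\tau_{l_n}$. Combine these bounds with $2^{l_nd/p}\sigma_{j_{n+1}}\ge\varepsilon$ and $2^{j_nd/q}\tau_{l_n}\ge\varepsilon$ to obtain
$$A_{j_{n+1},l_n}^{-p}\le(2/\varepsilon)^p\sum_{i=j_{n+1}}^{j_{n+2}}x_i^p,\qquad B_{j_n,l_n}^{-q}\le(2/\varepsilon)^q\sum_{i=l_n}^{l_{n+1}}y_i^q .$$
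When we sum over $n$, each index $i$ occurs at most twice in each series. This proves (1) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

Since $\sum|\hat f(m)|<\infty$, (P) and (E) are equivalent.

Suppose that the finitely supported sequences $g_n$ tend to $1$ pointwise and that $\sup_n\|\hat g_n\|_1<\infty$. By (5), $|\sum_kg_n(k)c(k,m)|\lesssim t(m)$. Dominated convergence then gives
$$\sum_kg_n(k)f(k)\longrightarrow\sum_m\hat f(m). \tag{15}$$
The arithmetic means of the cubic Dirichlet kernels are bounded in $L^1(\mathbb T^d)$; see [W]. So (15) applies to $g_n=n^{-1}\sum_{0\le i<n}1_{Q_i}$. This proves (C).

**Sufficiency.** Let $R$ be an integer with $2^{j+1}<R\le2^{j+2}$, where $j\ge1$. For integers $1\le w\le R$ put
$$h_w(k)=\prod_{i=1}^d\min\{1,(R+w-|k_i|)_+/w\}.$$
Then $h_1=1_{Q_R}$. The difference $h_w-h_1$ is bounded by $1$ and supported on $O((w-1)R^{d-1})$ points of $D_j\cup D_{j+1}$.

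Each one-dimensional factor of $\hat h_w$ equals
$$\frac{\sin(\pi w\xi)\sin(\pi(2R+w)\xi)}{w\sin^2\pi\xi}.$$
Hence $\|\hat h_w\|_1\lesssim\log^d(2R/w)$. In particular, (15) applies to $h_R$.

Write $\tilde x_j=x_j+x_{j+1}$ and fix $K\ge2$. If $a_{jl}\le K$, the first bound in (5) gives
$$|\Lambda(h_R-h_1,1_{D_l})|\lesssim a_{jl}\tilde x_j.$$
If $a_{jl}>K$, take $w=\lceil Ra_{jl}^{-2p'}\rceil$ when $p>1$, and $w=1$ when $p=1$. The two bounds in (5) give
$$|\Lambda(h_w-h_1,1_{D_l})|\lesssim a_{jl}^{-1}\tilde x_j,\qquad|\Lambda(h_R-h_w,1_{D_l})|\lesssim\nu_lm_{jl}^d .$$
Summing over $l$,
$$\Big|\sum_kh_R(k)f(k)-P_Rf\Big|\lesssim K\tilde x_j+W(K).$$
Let $R\to\infty$, and then $K\to\infty$. If $W(K)\to0$, (P) follows.

**Necessity.** The function $W$ is nonincreasing, so suppose that $W(K)>\delta>0$ for all $K$. Choose $j=j(K)$ for which the sum defining $W(K)$ exceeds $\delta$. Since $\mu$ is bounded, the least $l$ with $a_{jl}>K$ tends to infinity with $K$. Since $\nu\in\ell^1$, it follows that $j(K)\to\infty$.

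Take $K$ large. Choose finitely many numbers $0\le z_l\le\nu_l$, with indices in $\{l:a_{jl}>K\}$, such that $\sum z_lm_{jl}^d=\delta$. Put $L_l=\lfloor m_{jl}/(2d)\rfloor\approx m_{jl}$. Choose an integer $N\approx2^j$ with $2\sqrt d\,N\le2^{j-1}$, and define
$$g_l(k)=\prod_{i=1}^d\frac{1_{\{2^{-L_l-1}N<|k_i-N|\le N/2\}}}{k_i-N},$$
where a factor is $0$ if its numerator is.

The partial sums of $\sum n^{-1}\sin nt$ are uniformly bounded, so $\|\hat g_l\|_\infty\lesssim1$. Also,
$$\|g_l\|_{\ell^p}\lesssim L_l^d2^{(L_l-j)d/p'},\qquad(-1)^d\sum_{Q_N}g_l\approx L_l^d,\qquad\sum_{\mathbb Z^d} g_l=0.$$
Let $f_K=T(\sum_lz_lg_l\otimes\gamma_l)$. By (7) and the inequality $2^{L_ld/p'}\le a_{jl}^{1/2}$,
$$\|uf_K\|_p\lesssim\sum_lz_lL_l^d2^{L_ld/p'}a_{jl}^{-1}\lesssim \delta K^{-1/2}.$$
Furthermore, $|P_Nf_K|\approx\delta$, while $P_Rf_K=0$ for $R<N/2$ and for $R\ge2N$.

Choose $K_n\ge4^n$ growing so fast that the sets of indices $l$ used are disjoint, and the intervals $[N/2,2N]$ are disjoint. The series $\sum f_{K_n}$ converges in the norm $\|u\,\cdot\|_p$, and hence in $L^1$. By (7) and $z_l\le\nu_l$, the Fourier transforms of its partial sums are bounded by $C/v\in L^1$. By dominated convergence and Fourier inversion, the series converges uniformly to some $f\in X$. For this function, $P_Rf$ diverges. ∎

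## 6. Proof of Corollary 4

First let $\alpha_0\beta_0=d^2/(pq)$, so that $p,q<\infty$. Put $\kappa=p\alpha_0/d$. Then
$$a_{jl}\approx A_{jl}\approx\frac{2^{(l-\kappa j)d/p}}{(j+1)^{\alpha_1}},\qquad b_{jl}\approx B_{jl}\approx\frac{2^{-(l-\kappa j)\beta_0}}{(l+1)^{\beta_1}} .$$
Outside the cone $\kappa j/2\le l\le2\kappa j$, we have $\min(a_{jl},b_{jl})\to0$ as $j+l\to\infty$. Inside it, for $j\ge1$,
$$a_{jl}^\theta b_{jl}^{1-\theta}\approx j^{-\eta}. \tag{16}$$
Given real numbers $s,t$ with $\theta s+(1-\theta)t=\eta$, we can choose integers $l(j)=\kappa j+c\log j+O(1)$ such that
$$a_{j,l(j)}\approx j^{-s},\qquad b_{j,l(j)}\approx j^{-t}. \tag{17}$$

*Property (E).* By (16), and by (17) with $s=t=\eta$, the array $\min(A,B)$ is bounded exactly when $\eta\ge0$.

*Property (P).* If $\eta>1/r'$, use (17) with $s>1/p'$ and $t>1/q'$. If $r=1$ and $\eta=0$, use $s=t=0$. In both cases $\Omega_1=\{l\le l(j)\}$ and its complement form a splitting. If $r=1$ and $\eta<0$, even (E) fails.

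Now let $r>1$ and $\eta\le1/r'$. The numbers $r$ and $\eta$ are unchanged when the two sides are interchanged, so we may assume $q>1$. Choose $l(j)$ with $a_{j,l(j)}\approx j^{-1/p'}\log\log j$ for large $j$. By (16),
$$b_{j,l(j)}\gtrsim j^{-1/q'}(\log\log j)^{-C}.$$
In a splitting, the indices $j$ with $(j,l(j))\in\Omega_1$ would satisfy $\sum1/j<\infty$; for $p=1$ there would be only finitely many of them. The remaining indices would satisfy $\sum j^{-1}(\log\log j)^{-Cq'}<\infty$. This is impossible.

*Property (C).* If $\eta<-1/r$, use (17) with $s<-1/p$ and $t<-1/q$. Then $j_n=hn$ and $l_n=l(j_n)$ satisfy (1), where $h$ is a large fixed integer and $n$ is large.

Conversely, assume (1), and put $l(j)=l_n$ for $j_n\le j<j_{n+1}$. Summing geometric series shows that
$$\rho_j=a_{j,l(j)}^{-p}+b_{j,l(j)}^{-q}$$
is summable. In particular $\rho_j\to0$, so $(j,l(j))$ eventually lies in the cone. Then (16) gives $j^{-\eta}\gtrsim\rho_j^{-1/r}$, that is, $\rho_j\gtrsim j^{\eta r}$. Hence $\eta<-1/r$.

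For finite $p,q$, the noncritical cases follow by inclusion of spaces. Supercritical weights dominate critical ones with $\eta$ arbitrarily large. Subcritical weights are dominated by critical ones with $\eta$ arbitrarily negative.

Finally, by Hölder's inequality an infinite exponent can be replaced by any large finite one, at an arbitrarily small loss in $\alpha_0$ or $\beta_0$. This embeds $X$ in a supercritical space with finite exponents. ∎

## 7. Proof of Theorem 5

**Sufficiency.** If $p=\infty$, the series $\sum f(k)$ converges absolutely. The same is true if $p<\infty$ and $q\le2$, by (P) and Theorems 1(a) and 2. So assume $p<\infty$ and $q>2$. Corollary 4 then gives $\alpha_0\beta_0>d^2/(pq)$.

Let $\varphi$ be a smooth probability density supported in $\{|x|\le1/4\}$. Let $E$ be the unit ball or the cube $[-1,1]^d$, and put
$$H^E_w=1_{RE}*w^{-d}\varphi(\cdot/w).$$
Let $w$ range over the numbers $2^{-i}R$ in $[1,R]$, and let $w_0$ be the smallest of them. Then
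$$1_{RE}=H_R^E+\sum_{w<R}(H_w^E-H_{2w}^E)+(1_{RE}-H_{w_0}^E).$$
Subtract the identity for the cube from that for the ball, and group the two terms $H_R^E$ together. On $\mathbb Z^d$, this writes $1_{\{|k|\le R\}}-1_{Q_R}$ as a sum of $O(1)$ sequences $g$ for each scale $w$. Each $g$ has the following properties:

- it is bounded by $1$;
- it is supported on $O(R^{d-1}w)$ points of $\{|k|\ge R/2\}$;
- its $d$-th differences in each coordinate are $O(w^{-d})$.

Parseval's identity gives $\|\langle w\xi\rangle^d\hat g\|_2\lesssim(R^{d-1}w)^{1/2}$. Hölder's inequality then gives
$$\|\hat g\|_{q'}\lesssim J(w):=w^{d/q-d/2}(R^{d-1}w)^{1/2}.$$
Also $\sum|g(k)|s(k)\lesssim\varepsilon_RI(w)$, where
$$I(w)=R^{-\alpha}(R^{d-1}w)^{1/p'},\qquad\varepsilon_R=\|u(k/2)s(k)\|_{\ell^p(|k|\ge R/2)}\to0 .$$
With $\theta=\beta_0/(\beta_0+d/p)$ and $M(w)=I(w)^\theta J(w)^{1-\theta}$, (5) and (6) yield
$$\Big|\sum_k g(k)f(k)\Big|\lesssim\sum_l\min\{\varepsilon_RI(w)2^{ld/p},\ J(w)2^{-l\beta_0}\}\lesssim\varepsilon_R^\theta M(w).$$

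Condition (2) says exactly that $M(1)\le1$. The inequality $\alpha_0\beta_0>d^2/(pq)$ says that $M(R)=R^{-c}$ for some $c>0$. Moreover, $M(w)/M(1)$ is a fixed power of $w$. If its exponent is nonzero, then $\sum_wM(w)\lesssim M(1)+M(R)$. If it is zero, then $\sum_wM(w)\lesssim R^{-c}\log(2R)$. In either case,
$$\sum_{|k|\le R}f(k)-P_Rf=O(\varepsilon_R^\theta)\to0 .$$

**Necessity.** The uniform boundedness principle gives
$$\sup_{t>0}\Big|\sum_{|k|\le t}f(k)\Big|\lesssim\|f\|_X. \tag{18}$$
For finite $p,q$, this implies (10), and hence (P). If an exponent is infinite, (P) holds by Corollary 4. It remains to prove (2), which is trivial when $p=\infty$.

Let $\Sigma_R$ be surface measure on $\{|x|=R\}$, with $R$ large. Fix a nonzero smooth real radial function $\chi$ supported in $\{1/8\le|\xi|\le1/4\}$. The function $\Sigma_R*\check\chi$ is real and radial, so we may write it as $G(|x|)$. Unit balls have uniformly bounded $\Sigma_R$-measure. Hence, for every $N$,
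$$|G(t)|+|G'(t)|\lesssim_N(1+|t-R|)^{-N}.$$

Put $g(k)=G(|k|)$. Then $\hat g=\chi\hat\Sigma_R$ on $\mathbb T^d$. On the support of $\chi$, the classical Bessel asymptotics give
$$\hat\Sigma_R(\xi)=2(R/|\xi|)^{(d-1)/2}\Big(\cos\big(2\pi R|\xi|-\tfrac{(d-1)\pi}4\big)+O(1/R)\Big).$$
Therefore $\|\hat g\|_\infty\lesssim R^{(d-1)/2}$, and by Parseval's identity,
$$R^{d-1}\lesssim\sum_kg(k)^2=-\int_0^\infty G'(t)\sum_{|k|\le t}g(k)\,dt\lesssim\sup_t\Big|\sum_{|k|\le t}g(k)\Big|.$$

Let $f=T(g\otimes\gamma_l)$. The defining series converges in $X$, since $g$ decays rapidly. We have $f(k)=g(k)$, and (7) gives
$$\|f\|_X\lesssim R^{\alpha+(d-1)/p}2^{-ld/p}+R^{(d-1)/2}2^{l\beta_0}.$$
So (18) implies, for all large $R$ and $l$,
$$1\lesssim R^{\alpha-(d-1)/p'}2^{-ld/p}+R^{-(d-1)/2}2^{l\beta_0}.$$
If (2) fails, choose $\kappa$ with
$$\frac pd\Big(\alpha-\frac{d-1}{p'}\Big)<\kappa<\frac{d-1}{2\beta_0},$$
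and take $2^l\approx R^\kappa$. Both terms on the right tend to zero, a contradiction. ∎

## 8. The growth hypothesis cannot be omitted

By [AB], for each $R$ there is a constant $C_R$ such that
$$\|f\|_2\le C_R\big(\|f\|_{L^2(|x|>R)}+\|\hat f\|_{L^2(|\xi|>R)}\big).$$
Take $p=q=2$, $R_1=1$, and $u=v=1$ on $[0,1]$. Inductively, put $u=v=w_n$ on $(R_n,R_{n+1}]$, where $R_{n+1}^d=2^{-n}w_n^2$. Choose $w_n$ increasing and so large that $w_n\ge nC_{R_n}+4^n$ and $R_{n+1}\ge2R_n$.

Then (H1) holds. Since $\|f\|_2\le\|f\|_X/n$ for every $n$, we have $X=\{0\}$, and (P) holds trivially. However,
$$\iint\frac{dx\,d\xi}{u(x)^2+v(\xi)^2}\gtrsim \frac{R_{n+1}^{2d}}{w_n^2}=4^{-n}w_n^2\to\infty .$$
So Theorem 1(a) is false without a hypothesis such as (H2).

## References

[AB] W. O. Amrein and A. M. Berthier, *On support properties of $L^p$-functions and their Fourier transforms*, J. Funct. Anal. 24 (1977), 258–267.

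[G] K. Gröchenig, *An uncertainty principle related to the Poisson summation formula*, Studia Math. 121 (1996), 87–104.

[GG] Y. V. Galperin and K. Gröchenig, *Uncertainty principles as embeddings of modulation spaces*, J. Math. Anal. Appl. 274 (2002), 181–202.

[I] A. E. Ingham, *A note on Fourier transforms*, J. London Math. Soc. 9 (1934), 29–32.

[K] Y. Katznelson, *Une remarque concernant la formule de Poisson*, Studia Math. 29 (1967), 107–108.

[KL] J.-P. Kahane and P.-G. Lemarié-Rieusset, *Remarques sur la formule sommatoire de Poisson*, Studia Math. 109 (1994), 303–316.

[L] T. Lyons, *A simple criterion for transience of a reversible Markov chain*, Ann. Probab. 11 (1983), 393–402.

[R] W. Rudin, *Some theorems on Fourier coefficients*, Proc. Amer. Math. Soc. 10 (1959), 855–859.

[ST] M. Saucedo and S. Tikhonov, *Poisson summation formula in weighted Lebesgue spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online 2026; arXiv:2412.07661.

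[W] F. Weisz, *Summability of multi-dimensional trigonometric Fourier series*, Surv. Approx. Theory 7 (2012), 1–179; arXiv:1206.1789.
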